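\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\I}{\mathcal I}
\newcommand{\fcig}{\textsc{fcig}}
\newcommand{\cig}{\textsc{cig}}

\title{\bf Recognizing Fuzzy Circular Interval Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Fuzzy circular interval graphs} are one of the basic classes in the structure theory of claw-free graphs. Oriolo, Pietropaoli and Stauffer showed how to recognize them, and construct a representation, in $O(n^2m)$ time. We do both in deterministic $O(n+m)$ time. The main tool is a linear-time algorithm that finds the maximal proper and homogeneous pairs of cliques of an arbitrary graph. The best earlier bound for finding even one proper and homogeneous pair was $O(m^2)$.
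\end{abstract}

\section{Introduction}

The structure theory of Chudnovsky and Seymour \cite{CS} builds claw-free graphs from a few basic classes. One of these is the class of \emph{fuzzy circular interval graphs} (\fcig s, see Definition \ref{def:fcig}). It extends the proper circular arc graphs by letting the adjacency between certain pairs of cliques be arbitrary. Algorithms on \fcig s typically work from a representation on a circle (see e.g.\ \cite{J}), which must first be computed from the graph.

Proper circular arc graphs can be recognized in linear time \cite{DHH}. For \fcig s, Oriolo, Pietropaoli and Stauffer \cite{OPS} gave an $O(n^2m)$ algorithm, which repeatedly finds a \emph{proper and homogeneous pair of cliques} and replaces it by a gadget. Its bottleneck is the search for these pairs, a problem with a literature of its own. King and Reed \cite{KR08} and Pietropaoli \cite{P} find one pair in $O(n^2m)$ time, and Faenza, Oriolo and Snels \cite{FOS} eliminate all of them within the same bound. King and Reed \cite{KR15} later found one pair in $O(m^2)$ time. Chudnovsky and King \cite{CK} reduce all pairs in $O(m^2)$ time when the graph is claw-free and non-degenerate. We know of no better bound, either for this search or for recognizing \fcig s. For homogeneous pairs whose sides need not be cliques, an $O(n^2m)$ algorithm is given in \cite{HMM}.

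\smallskip
In this paper we solve both problems in deterministic $O(n+m)$ time, that is, in time proportional to the size of the input. Theorem \ref{thm:pairs} finds the maximal proper and homogeneous pairs of cliques of an arbitrary graph. Theorem \ref{thm:main} decides whether an arbitrary graph is a \fcig{} and, if so, builds a representation. The same bound follows for fuzzy linear interval graphs, and for the optimal antithickening of \cite{CK} when the input is a graph.

The earlier algorithms grow a pair from each edge in turn. We work instead from the top down. In a graph without twins, a vertex on one side of a pair is the only vertex of the graph with its particular neighborhood on the other side. This gives a rule for splitting a search region in two, at a cost that is paid by the part of the adjacency matrix being discarded. A greedy stable set supplies starting regions of linear total size. Once the pairs are known we follow the plan of \cite{OPS} and reduce to proper circular arc graphs. However, we use a single induced subgraph in place of a sequence of reductions, and we restore all the pairs in one step.

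\smallskip
Section \ref{sec:fcig} defines the graph classes and the pairs of cliques. Section \ref{sec:pairs} gives the algorithm for finding the pairs. Section \ref{sec:char} characterizes \fcig s by one induced subgraph, and Section \ref{sec:reco} assembles the recognition algorithm.

\smallskip
We end this section with notation. Graphs are finite and simple, and are given by adjacency lists. A graph $G=(V,E)$ has $n$ vertices and $m$ edges. We write $d(v)$ for the degree of $v$ and $N[v]$ for its closed neighborhood, and we put $\vol(X)=\sum_{v\in X}(d(v)+1)$. A graph is \emph{cobipartite} if two cliques cover its vertices. A vertex outside a set $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anti-complete} if it is adjacent to none of $X$, and \emph{proper} to $X$ otherwise. A set is a \emph{module} if no outside vertex is proper to it.

\begin{definition}
The \emph{trace} of a vertex $v$ on a set $D\subseteq V$ is $N[v]\cap D$. Two vertices are \emph{twins} if they have the same trace on $V$. A graph is \emph{twin-free} if no two distinct vertices are twins.
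\end{definition}

\section{Fuzzy circular interval graphs}
\label{sec:fcig}

For points $p,q$ of a circle, $[p,q]$ is the closed interval going clockwise from $p$ to $q$.

\begin{definition}[\cite{CS}]
A graph is a \emph{circular interval graph} (\cig) if it has a \emph{model}: a placement of its vertices at distinct points of a circle, and a family of intervals, such that two vertices are adjacent exactly when some interval contains both.
\end{definition}

These are precisely the proper circular arc graphs \cite{CS}. We use the algorithm of Deng, Hell and Huang in the following form (see also \cite[Section 2]{OPS}).

\begin{theorem}[\cite{DHH}]\label{thm:dhh}
In $O(n+m)$ time one can decide whether a graph is a \cig{} and, if so, find the circular order of its vertices in some model.
\end{theorem}

\begin{definition}[\cite{CS}]\label{def:fcig}
A \emph{representation} of $G=(V,E)$ consists of a map $\Phi$ from $V$ to a circle and a family $\I$ of intervals $[p,q]$ with $p\ne q$. No member of $\I$ may contain another or share an end with another, and for all distinct $u,v\in V$:
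\begin{itemize}
\item[(a)] if $uv\in E$, then some member of $\I$ contains $\Phi(u)$ and $\Phi(v)$;
\item[(b)] if a member of $\I$ contains $\Phi(u)$ and $\Phi(v)$, and these are not its two ends, then $uv\in E$.
\end{itemize}
A graph with a representation is a \emph{fuzzy circular interval graph}. With a line in place of the circle, it is a \emph{fuzzy linear interval graph}.
\end{definition}

Every cobipartite graph is a \fcig: take one interval and map the two cliques to its two ends. Cobipartiteness can be tested in linear time. Indeed, a cobipartite graph has at least $n(n-2)/4$ edges, and with that many edges we can afford to construct the complement and try to $2$-color it.

\begin{definition}
Let $A,B$ be disjoint non-empty cliques. The pair $(A,B)$ is \emph{homogeneous} if no vertex outside $A\cup B$ is proper to $A$ or to $B$. It is \emph{proper} if every vertex of $A$ is proper to $B$ and every vertex of $B$ is proper to $A$. A \emph{PH pair} is a pair that is both proper and homogeneous. Its \emph{sides} are $A$ and $B$, and its \emph{support} is $A\cup B$.
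\end{definition}

Each side of a proper pair has at least two vertices. We say that $(A,B)$ is \emph{inside} $(X,Y)$ if $A\subseteq X$ and $B\subseteq Y$. The deletion procedure in the next lemma is well known; see \cite{FOS}.

\begin{lemma}\label{lem:peel}
Let $(X,Y)$ be a homogeneous pair of cliques. In $O(\vol(X\cup Y))$ time one can either find a PH pair $(A,B)$ inside $(X,Y)$ such that every proper pair inside $(X,Y)$ is inside $(A,B)$, or report that no proper pair is inside $(X,Y)$.
\end{lemma}

\begin{proof}
As long as some vertex is not proper to the current opposite side, delete it from its own side. A deleted vertex is complete to what remains of its own side, and is not proper to what remains of the other. So we end with two empty sets or with a PH pair. No vertex of a proper pair inside $(X,Y)$ is ever deleted. If each vertex keeps a count of its neighbors on the opposite side, a deletion takes $O(|X|+|Y|)$ time. Since $X$ and $Y$ are cliques, $(|X|+|Y|)^2\le 2\vol(X\cup Y)$.
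\end{proof}

During the search we need pairs whose sides may overlap.

\begin{definition}
A pair $(X,Y)$ of subsets of $V$ is \emph{closed} if all vertices of $X$ have the same trace on $V\setminus Y$, and all vertices of $Y$ have the same trace on $V\setminus X$.
\end{definition}

These are the bimodules, in the sense of \cite{FHMV}, of the bipartite graph that joins $u$ in one copy of $V$ to $v$ in another whenever $v\in N[u]$. If $(X,Y)$ is closed and $x\in X\setminus Y$, then $x$ lies in its own trace on $V\setminus Y$, so $x$ is adjacent to every other vertex of $X$. Hence \emph{the homogeneous pairs of cliques are exactly the closed pairs with disjoint non-empty sides}.

\section{Maximal proper and homogeneous pairs of cliques}
\label{sec:pairs}

A graph may have exponentially many PH pairs, so we first say what is to be computed.

\begin{definition}
A \emph{maximal support} is an inclusion-wise maximal set among the supports of PH pairs of $G$. A \emph{complete system} is a list of PH pairs that has one pair for each maximal support, and no other pair.
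\end{definition}

Our goal in this section is to compute a complete system in linear time (Theorem \ref{thm:pairs}). Lemma \ref{lem:split} finds the pairs in a given region in quadratic time, and Lemma \ref{lem:cells} provides regions small enough for this to be affordable. Together they handle prime graphs (Lemma \ref{lem:prime}), and modular decomposition does the rest.

We begin by showing that the maximal supports are disjoint. The proof follows the analysis of intersecting pairs by Chudnovsky and King \cite[Section 2]{CK}.

\begin{lemma}\label{lem:union}
If the supports $S,S'$ of PH pairs $(A,B)$, $(A',B')$ intersect, then $S\cup S'$ is the support of a PH pair. Consequently, the maximal supports are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose first that no side of either pair meets both sides of the other. We may assume that there is $a\in A\cap A'$, so that $A\cap B'=B\cap A'=\emptyset$. We claim that $B\cap B'\ne\emptyset$. Otherwise $B'$ is disjoint from $S$. A vertex of $B'$ is then proper to $A'$ but not to $A$, so there is $a'\in A'\setminus A$. This vertex lies outside $S$ and has the same trace on $B$ as $a$, contradicting homogeneity. The claim implies that $(A\cup A',B\cup B')$ is closed. Its sides are disjoint and it is proper, so it is a PH pair.

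Now suppose, by symmetry, that $A'$ contains vertices $a\in A$ and $b\in B$. A non-neighbor of $a$ in $B$ is adjacent to $b$, so it is proper to $A'$ and belongs to $B'$. Likewise $B'$ meets $A$. Thus each of $A',B'$ meets each of $A,B$. It follows that $S\cup S'$ is a module, and that every vertex of $S'\setminus S$ is complete to $S$. So
\[
\bigl(A\cup(A'\setminus S),\ B\cup(B'\setminus S)\bigr)
\]
is a homogeneous pair of cliques. The vertices of $S$ are proper to the opposite side. A vertex of $A'\setminus S$ has a neighbor in $B$ and a non-neighbor in $B'$, and the latter is not in $S$. The same holds symmetrically for $B'\setminus S$. Hence the pair is proper.
\end{proof}

The following observation drives the algorithm.

\begin{lemma}\label{lem:trace}
Let $(A,B)$ be a PH pair, $a\in A$ and $D\subseteq V$.
\begin{itemize}
\item[(i)] If $B\subseteq D$, every vertex with the same trace on $D$ as $a$ lies in $A$ and is a twin of $a$.
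\item[(ii)] If $B\cap D=\emptyset$, some other vertex of $A$ has the same trace on $D$ as $a$.
\end{itemize}
\end{lemma}

\begin{proof}
The trace of $a$ on $B$ is neither $\emptyset$ nor $B$, whereas every vertex outside $A$ has one of these two traces on $B$. All vertices of $A$ have the same trace on $V\setminus B$. These facts give (i), and also (ii) because $|A|\ge2$.
\end{proof}

We use standard partition refinement (see \cite{HP}): a partition can be refined by a set $Z$ in $O(|Z|)$ time. With scratch arrays of length $n$ that are initialized once, this gives two routines.
\begin{itemize}
\item[(R1)] The vertices with non-empty trace on $D$ can be grouped by trace in $O(\vol(D))$ time, by refining with $N[v]$ for each $v\in D$.
\item[(R2)] A set $X$ can be partitioned by trace on $V\setminus Y$ in $O(\vol(X)+|Y|)$ time. One scan of the adjacency lists of $X$ produces the non-empty sets $N[w]\cap X$ with $w\notin Y$, and we refine with these.
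\end{itemize}

The next proof charges work to matrix entries that are never read again, in the style of the quadratic modular decomposition algorithm of \cite{EGMS}.

\begin{lemma}\label{lem:split}
Let $G$ be twin-free and let $X,Y\subseteq V$. In time $O\bigl((|X|+|Y|)^2+\vol(X)+\vol(Y)\bigr)$ one can find closed pairs $(X^1,Y^1),\dots,(X^t,Y^t)$ such that:
\begin{itemize}
\item[(i)] the $X^j$ are disjoint subsets of $X$, the $Y^j$ are disjoint subsets of $Y$, and each has at least two vertices;
\item[(ii)] every PH pair inside $(X,Y)$ is inside some $(X^j,Y^j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Build the $X\times Y$ matrix that records whether $y\in N[x]$. By (R2), compute the partition of $X$ by trace on $V\setminus Y$ and the partition of $Y$ by trace on $V\setminus X$. We now proceed recursively, keeping these two partitions for each pair $(X,Y)$ that arises.

If $|X|<2$ or $|Y|<2$, discard the pair. Otherwise, if both partitions have a single class, the pair is closed and we output it. In the remaining case suppose, by symmetry, that the partition of $Y$ has at least two classes. Let $Y_1$ be a smallest class and let $Y_2=Y\setminus Y_1$. Put
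\[
X_1=\{x\in X:\text{ no other vertex of $X$ has the same trace on $Y_1$ as $x$}\},\qquad X_2=X\setminus X_1,
\]
and recurse on $(X_1,Y_1)$ and $(X_2,Y_2)$.

Let $(A,B)$ be a PH pair inside $(X,Y)$. The vertices of $B$ have the same trace on $V\setminus X\subseteq V\setminus A$, so $B\subseteq Y_1$ or $B\subseteq Y_2$. In the first case $A\subseteq X_1$ by Lemma \ref{lem:trace}(i), as $G$ is twin-free. In the second case $A\subseteq X_2$ by Lemma \ref{lem:trace}(ii). This proves (ii), and (i) is clear.

To bound the time, let $s$ be the initial value of $|X|+|Y|$. Each splitting step divides the current value of $|X|+|Y|$ into two positive parts, so there are fewer than $s$ such steps. For one step, put
\[
\Delta=|X_1||Y_2|+|X_2||Y_1|.
\]
Since $|Y_1|\le|Y_2|$, we have $|X||Y_1|\le\Delta$. So $X_1$ can be found from the matrix in $O(s+\Delta)$ time. To obtain the four new partitions, restrict the old ones, and refine $X_1$ and $Y_2$ by their traces on each other, and $X_2$ and $Y_1$ by their traces on each other. This also takes $O(s+\Delta)$ time. The $\Delta$ entries in $(X_1\times Y_2)\cup(X_2\times Y_1)$ belong to neither recursive call. Hence the values of $\Delta$ sum to at most $s^2$, and the recursion takes $O(s^2)$ time.
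\end{proof}

Applied with $X=Y=V$, the lemma would be too slow, and would return $(V,V)$. We next construct better starting sets.

\begin{definition}\label{def:cells}
Order the vertices by non-decreasing degree. Scan them in this order, adding a vertex to a set $W$ if none of its neighbors is already in $W$. For $w\in W$, the \emph{cell} $C_w$ consists of the vertices $u$ such that $w$ is the first or second element of $W\cap N[u]$, and $d(w)\le 2d(u)$.
\end{definition}

The cells can be computed in linear time. The set $W$ is stable, and $C_w\subseteq N[w]$. For every vertex $u$, the set $W\cap N[u]$ is non-empty and its first element does not come after $u$. So that element has degree at most $d(u)$.

\begin{lemma}\label{lem:cells}
Each vertex lies in at most two cells, and $\sum_{w\in W}|C_w|^2\le 8m+2n$. Each side of a PH pair is contained in some cell, and meets at most three cells.
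\end{lemma}

\begin{proof}
The first assertion holds by definition. For $u\in C_w$ we have $|C_w|\le d(w)+1\le 2d(u)+1$. Hence
\[
\sum_{w\in W}|C_w|^2=\sum_{w\in W}\sum_{u\in C_w}|C_w|\le 2\sum_{u\in V}(2d(u)+1)=8m+2n.
\]

Let $(A,B)$ be a PH pair; we consider the side $B$. The set $Z=(W\setminus A)\cap N[b]$ is the same for all $b\in B$. The clique $A$ contains at most one vertex of $W$, which we call $v$ if it exists. For each $b\in B$, the set $W\cap N[b]$ is $Z$ or $Z\cup\{v\}$. So $B$ can meet only $C_v$ and the cells of the first two elements of $Z$.

Some $b_0\in B$ satisfies $W\cap N[b_0]=Z$, because $v$, if it exists, has a non-neighbor in $B$. Therefore $Z$ is non-empty, and its first element $w$ satisfies $d(w)\le d(b_0)$. We show that every $b\in B$ lies in $C_w$. If $w$ is first in $W\cap N[b]$, then $d(w)\le d(b)$ and we are done. Otherwise $v$ is first and $w$ is second, and so $|A|-1\le d(v)\le d(b)$. The closed neighborhoods of $b$ and $b_0$ differ only in $A$, and $b$ has a neighbor in $A$. Thus
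\[
d(w)\le d(b_0)\le d(b)+|A|-1\le 2d(b).\qedhere
\]
\end{proof}

A graph is \emph{prime} if it has at least four vertices and its only module with two or more vertices is $V$. A prime graph is twin-free, and its complement is connected.

\begin{lemma}\label{lem:prime}
Let $G$ be prime and let $F\subseteq V$. In $O(n+m)$ time one can find a list of PH pairs, with supports in $F$ and of total size $O(|F|)$, such that every PH pair with support in $F$ is inside a member of the list.
\end{lemma}

\begin{proof}
Say that a cell $D$ \emph{identifies} a vertex $u$ if the trace of $u$ on $D$ is non-empty and no other vertex has this trace. By (R1), the vertices identified by $D$ can be listed in $O(\vol(D))$ time. Over all cells this is linear. Let $F'$ be the set of vertices of $F$ identified by at most three cells. For cells $C$ and $D$, possibly equal, put
\[
X_{CD}=\{u\in C\cap F':\ D\text{ identifies }u\}.
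\]
Each vertex is in at most six of these sets. So bucket sorting at most $6n$ triples $(C,D,u)$ produces the non-empty ones and matches $X_{CD}$ with $X_{DC}$.

Let $(A,B)$ be a PH pair with support in $F$. By Lemma \ref{lem:cells} there are cells $C\supseteq A$ and $D\supseteq B$. By Lemma \ref{lem:trace}, every $a\in A$ is identified by $D$, and only by cells that meet $B$. There are at most three such cells. Hence $A\subseteq X_{CD}$, and symmetrically $B\subseteq X_{DC}$.

Apply Lemma \ref{lem:split} to each pair $(X_{CD},X_{DC})$ with both sets non-empty. The volumes sum to $O(n+m)$, and
\[
\sum_{C,D}\bigl(|X_{CD}|+|X_{DC}|\bigr)^2\le 4\sum_C|C|\sum_D|X_{CD}|\le 12\sum_C|C|^2=O(n+m).
\]
So in linear time we obtain closed pairs such that every PH pair with support in $F$ is inside one of them. Each vertex occurs in at most twelve of these pairs.

We claim that each resulting pair $(X,Y)$ has disjoint sides. Suppose that $Z=X\cap Y\neq\emptyset$. Then $X\cup Y$ is a module, so $X\cup Y=V$. Every vertex of $X\setminus Y$ or $Y\setminus X$ is complete to $Z$, as noted at the end of Section \ref{sec:fcig}. Since the complement of $G$ is connected, $Z=V$. But $X$ lies in a cell, so $N[w]=V$ for some $w$, which is impossible in a prime graph.

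Thus each $(X,Y)$ is a homogeneous pair of cliques. Applying Lemma \ref{lem:peel} to all of them gives the required list in linear time.
\end{proof}

We recall the \emph{modular decomposition tree} (see \cite{HP}). Its nodes are modules of $G$, its root is $V$, and its leaves are the singletons. The children of any other node $M$ partition $M$, in one of three ways.
\begin{itemize}
\item If $G[M]$ is disconnected, they are its components.
\item If the complement of $G[M]$ is disconnected, they are the components of that complement, and $M$ is a \emph{series node}.
\item Otherwise they are the maximal modules of $G[M]$ other than $M$, and $M$ is a \emph{prime node}. One vertex from each child induces a prime graph, the \emph{quotient} $Q_M$.
\end{itemize}
The tree and the quotients have total size $O(n+m)$ and can be computed in $O(n+m)$ time \cite{MS}.

\begin{theorem}\label{thm:pairs}
A complete system of PH pairs of an arbitrary graph can be computed in $O(n+m)$ time.
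\end{theorem}

\begin{proof}
By Lemma \ref{lem:trace}(i) with $D=V$, each side of a PH pair is a union of twin classes. So the PH pairs of $G$ correspond, preserving inclusion, to those of the twin-free graph obtained by keeping one vertex of each class. The classes are found by (R1). We may therefore assume that $G$ is twin-free. Then a module that is a clique has at most one vertex.

Compute the modular decomposition tree, and form a list of \emph{candidates} as follows.

\smallskip
\emph{Prime nodes.} For a prime node $M$, let $F_M$ be the set of vertices of $Q_M$ that come from singleton children. A PH pair of $Q_M$ with support in $F_M$ is a PH pair of $G$, since $M$ and its children are modules. The candidates at $M$ are the pairs given by Lemma \ref{lem:prime} for $Q_M$ and $F_M$.

\smallskip
\emph{Series nodes.} Call a child $K$ of a series node $M$ \emph{good} if $|K|\geq2$ and $G[K]$ is cobipartite. Suppose that $M$ has at least two good children. Partition each good child into two cliques $A_K,B_K$, and take $(\bigcup A_K,\bigcup B_K)$ as a candidate. Its sides are cliques and its support is a module. Each of its vertices has a non-neighbor on the opposite side in its own child, and a neighbor on the opposite side in another child. So it is a PH pair.

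The children of a good node $K$ are singletons. Indeed, the complement of $G[K]$ is connected, so each child of $K$ is anti-complete to some vertex of $K$. As $G[K]$ is cobipartite, that child is a clique. Hence we need to test cobipartiteness only for nodes whose children are all leaves, and these nodes are disjoint. It follows that all candidates are found in linear time and have total size $O(n)$.

\smallskip
We claim that the support $S$ of any PH pair $(A,B)$ is contained in the support of a candidate. Let $M$ be the lowest node containing $S$. Then $S$ meets at least two children of $M$. Since $G[S]$ is connected, $M$ is a series node or a prime node. Let $K$ be a child that meets $S$.

Suppose that $M$ is a series node. Every vertex of $S$ has a non-neighbor on the opposite side, so each child that meets $S$ meets both $A$ and $B$. If $K\not\subseteq S$, then some $w\in K\setminus S$ has a non-neighbor in $K\cap S$, because the complement of $G[K]$ is connected. So $w$ is anti-complete to $A$ or to $B$. But $w$ is complete to a second child, which meets both $A$ and $B$, a contradiction. Hence $S$ is a union of at least two good children, and the claim holds.

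Suppose that $M$ is a prime node. If $K$ meets both $A$ and $B$, then $S\cup K$ is a module, and $S\setminus K$ is non-empty and complete to $K$. By maximality of $K$ we get $S\cup K=M$. Then the complement of $G[M]$ is disconnected, a contradiction. So $K$ meets only one side, say $A$. All vertices of the module $K$ have the same trace on $B$, so $|K|=1$ by Lemma \ref{lem:trace}(i). Thus $(A,B)$ is a PH pair of $Q_M$ with support in $F_M$, and the claim holds again.

By the claim, every maximal support is the support of a candidate. Scan the candidates by non-increasing size of support, and keep a candidate if its support is disjoint from those already kept. By Lemma \ref{lem:union}, the pairs kept form a complete system.
\end{proof}

We record one consequence, which is not needed later. Following \cite{CK}, a homogeneous pair of cliques $(A,B)$ with $|A|,|B|\ge2$ is \emph{square-connected} if, whenever one side is partitioned into two non-empty sets, some induced $4$-cycle in $A\cup B$ meets both sets. A connected graph is \emph{non-degenerate} if it is quasi-line and not cobipartite, or is claw-free and has a stable set of size three. Chudnovsky and King obtain the \emph{optimal antithickening} of such a graph, in $O(m^2)$ time, by contracting its maximal square-connected pairs. (They also treat trigraphs, which we do not consider.)

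\begin{corollary}
The maximal square-connected pairs of a connected non-degenerate graph, and hence its optimal antithickening, can be computed in $O(n+m)$ time.
\end{corollary}

\begin{proof}
It is shown in \cite[Section 2]{CK} that square-connected pairs are proper, and that in such a graph no side of a PH pair meets both sides of another. So, up to exchanging its sides, each square-connected pair is inside a member $(A,B)$ of a complete system. For $a\in A$ and $b\in B$, draw an arc from $a$ to $b$ if $ab\in E$, and from $b$ to $a$ otherwise. The strong components of this digraph can be found in $O(|A||B|)=O(\vol(A\cup B))$ time. Induced $4$-cycles in $A\cup B$ correspond to directed $4$-cycles, so each square-connected pair lies in one component.

It remains to show that a component $(A',B')$ with more than one vertex is a square-connected pair. It is homogeneous, since a vertex of $A\cup B$ with arcs both to and from the component belongs to it. For $a,a'\in A'$, write $a\Rightarrow a'$ if the trace of $a$ on $B'$ is not contained in that of $a'$. This relation is strongly connected. Given a partition of $A'$ into two non-empty sets, take a shortest $\Rightarrow$-cycle meeting both, and a step $a\Rightarrow a'$ of it from one set to the other. If the trace of $a'$ were contained in that of $a$, the cycle would have length at least three, and either of $a,a'$ could be skipped. One of the two choices would give a shorter cycle meeting both sets. So the traces are incomparable, and $a,a'$ lie on an induced $4$-cycle in $A'\cup B'$. The argument for $B'$ is symmetric.
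\end{proof}

\section{A characterization by one induced subgraph}
\label{sec:char}

We now reduce all the pairs of a complete system at once. The reduction in \cite[Section 4]{OPS} replaces one pair by a path on four new vertices. Ours keeps three of the original vertices of each pair.

\begin{definition}\label{def:red}
Let $(A_1,B_1),\dots,(A_t,B_t)$ be a complete system of $G$. For each $i$, choose $a_i\in A_i$, a neighbor $b_i\in B_i$ of $a_i$, and a non-neighbor $b_i'\in B_i$ of $a_i$. The \emph{reduced graph} $H$ is obtained from $G$ by deleting all other vertices of $A_i\cup B_i$, for every $i$.
\end{definition}

In $H$, the closed neighborhoods of $b_i$ and $b_i'$ differ only in $a_i$. We will see that this forces a position on the circle for each pair.

Consider a model of a \cig{} $H_0$ that is twin-free and not cobipartite. Number the vertices $0,\dots,k-1$ in circular order. For vertices $x,y$, we also write $[x,y]$ for the set $\{x,x+1,\dots,y\}$, taken modulo $k$. Among the singletons and the vertex sets of the intervals of the model, call the inclusion-wise maximal sets \emph{runs}. A run is a clique of consecutive vertices and is not all of $V(H_0)$. Two vertices are adjacent exactly when they lie in a common run. Distinct runs have distinct first vertices and distinct last vertices.

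Let $\ell(v)$ and $r(v)$ be the farthest vertices reached from $v$, counterclockwise and clockwise respectively, within a run containing $v$. Then $N[v]$ is the union of the cliques $[\ell(v),v]$ and $[v,r(v)]$. As $H_0$ is not cobipartite,
\begin{equation}\label{eq:nbhd}
N[v]=[\ell(v),r(v)]\ne V(H_0).
\end{equation}
The runs are the sets $[x,y]$ with $r(x)=y$ and $\ell(y)=x$. So $\ell$, $r$ and the ends of all runs can be computed from the circular order in linear time.

\begin{lemma}\label{lem:runs}
Let $a,b,b'$ be vertices of $H_0$ with $a\notin N[b']$ and $N[b]=N[b']\cup\{a\}$. Then $b$ and $b'$ are consecutive. Exactly one run contains precisely one of $b,b'$, and its end vertices are $a$ and $b$.
\end{lemma}

\begin{proof}
By \eqref{eq:nbhd}, $a$ is an end of $N[b]$. Reflecting the circle if necessary, assume that $a=\ell(b)$. Then $\ell(b')=a+1$ and $r(b')=r(b)$. The clique $[a,b]$ does not contain $b'$, so $b'\in[b+1,r(b)]$.

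Let $w\in[b,b']$. Both cliques $[a+1,b']$ and $[b,r(b)]$ contain $w$, so $N[b']\subseteq N[w]$. A run through $w$ contains $b$ or $b'$, or else lies between them, so $N[w]\subseteq N[b]$. Thus $w$ is a twin of $b$ or of $b'$. Since $H_0$ is twin-free, $b'=b+1$.

A run containing $b'$ but not $b$ would start at $b'$. It would then be properly contained in $[b,r(b)]$, contradicting maximality. A run containing $b$ but not $b'$ ends at $b$, and so equals $[\ell(b),b]=[a,b]$. Finally, such a run exists, because a run containing $a$ and $b$ cannot contain $b'$.
\end{proof}

\begin{theorem}\label{thm:char}
A graph $G$ is a \fcig{} if and only if its reduced graph $H$ is a \cig. Given the complete system and the circular order of a model of $H$, a representation of $G$ with at most $n$ intervals can be built in $O(n+m)$ time.
\end{theorem}

\begin{proof}
\emph{Necessity.} We pull apart the vertices that share a point, an idea also used in \cite{EOSV,OPS}. Let $(\Phi,\I)$ be a representation of $G$. Keeping one interval for each edge, we may assume that $\I$ is finite.

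Consider $[p,q]\in\I$, and suppose that $\Phi^{-1}(p)$ and $\Phi^{-1}(q)$ are non-empty. They are cliques by (b). They form a homogeneous pair, because $p$ and $q$ are ends of no other interval. Let $P$ and $Q$ be their intersections with $V(H)$. We claim that the traces of the vertices of $P$ on $Q$ are nested, and vice versa. Otherwise, two vertices of $P$ and two of $Q$ form a proper pair. By Lemma \ref{lem:peel}, these four vertices lie in the support of a PH pair of $G$, and hence in a maximal support. But $H$ has only three vertices from each maximal support.

Choose $\varepsilon>0$ so that the open $\varepsilon$-neighborhoods of the points that are images of vertices or ends of intervals are pairwise disjoint. Place the vertices $v$ of $H$ at distinct points, each in the neighborhood of $\Phi(v)$. At the ends of each $[p,q]\in\I$, order $P$ and $Q$ so that their traces on each other grow towards the interior of $[p,q]$. Replace $[p,q]$ by the following intervals:
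\begin{itemize}
\item $[p-\varepsilon,q-\varepsilon]$ and $[p+\varepsilon,q+\varepsilon]$;
\item for each edge $uv$ with $u\in P$ and $v\in Q$, the interval going clockwise from $u$ to $v$.
\end{itemize}
By (a), every edge of $H$ lies in a new interval. Conversely, two vertices in a new interval are adjacent by (b), unless one is some $u'\in P$ and the other is some $v'\in Q$. In that case the interval comes from an edge $uv$, and the chosen orders give first $u'v\in E$ and then $u'v'\in E$. So $H$ is a \cig.

\smallskip
\emph{Sufficiency.} We may assume that $G$ is not cobipartite, since otherwise one interval suffices. For $v\in V$, define $\bar v\in V(H)$ by $\bar v=a_i$ if $v\in A_i$, by $\bar v=b_i$ if $v\in B_i$, and by $\bar v=v$ otherwise. Call two vertices \emph{opposite} if one is in $A_i$ and the other is in $B_i$, for the same $i$. The supports are disjoint and the pairs are homogeneous. So, for distinct vertices $u,v$ that are not opposite,
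\begin{equation}\label{eq:bar}
uv\in E\iff \bar u=\bar v\ \text{ or }\ \bar u\bar v\in E.
\end{equation}
The graph $H$ is not cobipartite. Indeed, in a partition of $H$ into two cliques, $a_i$ and $b_i'$ would be in different cliques. Deleting $b_i$, and replacing $a_i$ by $A_i$ and $b'_i$ by $B_i$ for every $i$, would then partition $G$ into two cliques.

Let $H_0$ be obtained by keeping one vertex from each twin class of $H$, and let $\pi(v)$ be the vertex kept from the class of $v$. Then $H_0$ is twin-free and not cobipartite, and it inherits a model from $H$. Put its vertices at the integer points of the circle $\mathbb R/k\mathbb Z$. The vertex $a_i$ has no other twin in $H$, because it is the only vertex of $H$ that distinguishes $b_i$ from $b_i'$.

Apply Lemma \ref{lem:runs} to $a_i,\pi(b_i),\pi(b_i')$. Let $R_i$ be the resulting run, whose end vertices are $a_i$ and $\pi(b_i)$. Let $p_i$ be the midpoint between the consecutive vertices $\pi(b_i)$ and $\pi(b_i')$. The points $p_i$ are distinct, since the two vertices next to $p_i$ determine $a_i$. The runs $R_i$ are distinct, since $a_i$ is neither $a_j$ nor $\pi(b_j)$ for $j\ne i$.

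For each run $R$ we define an interval $J_R$:
\begin{itemize}
\item if $R=R_i$, then $J_R$ is the interval that contains $R_i$ and has ends $a_i$ and $p_i$;
\item if $R=[x,y]$ is any other run, then $J_R=[x-\frac14,\,y+\frac14]$.
\end{itemize}
Let $\I$ be the family of these intervals; it has at most $k\le n$ members. The integer points of $J_R$ are exactly the vertices of $R$, so no interval contains another. The ends of the intervals are the distinct integers $a_i$, the distinct half-integers $p_i$, and points $x-\frac14$ and $y+\frac14$. The last two kinds are also distinct, because runs have distinct first vertices and distinct last vertices. So no two intervals share an end.

Set $\Phi(v)=p_i$ if $v\in B_i$, and $\Phi(v)=\pi(\bar v)$ if $v$ is in no $B_i$. In particular, $\Phi$ maps $A_i$ to $a_i$. An interval $J_R$ contains $p_i$ exactly when $R=R_i$ or $R$ contains both $\pi(b_i)$ and $\pi(b_i')$. By Lemma \ref{lem:runs}, this happens exactly when $\pi(b_i)\in R$. Hence, for every $v\in V$ and every run $R$,
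\begin{equation}\label{eq:member}
\Phi(v)\in J_R\iff \pi(\bar v)\in R.
\end{equation}

We verify (a) and (b) for distinct vertices $u,v$. Suppose first that they are not opposite. By \eqref{eq:bar}, they are adjacent exactly when $\pi(\bar u)$ and $\pi(\bar v)$ lie in a common run. By \eqref{eq:member}, this holds exactly when $\Phi(u)$ and $\Phi(v)$ lie in a common interval. So both conditions hold. Now suppose that $u\in A_i$ and $v\in B_i$. Then $\Phi(u)$ and $\Phi(v)$ are the two ends of $J_{R_i}$, which gives (a). A run containing $a_i$ and $\pi(b_i)$ misses $\pi(b_i')$, and so equals $R_i$. By \eqref{eq:member}, no other interval contains both points, and (b) imposes nothing.

Thus $(\Phi,\I)$ is a representation of $G$. The twin classes and the ends of the runs are computed in linear time, and the rest of the construction takes $O(n)$ time.
\end{proof}

\section{Recognizing fuzzy circular interval graphs}
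\label{sec:reco}

Algorithm \ref{alg} combines the results above. Its input need not be connected or claw-free.

\begin{algorithm}[h]
\caption{Linear-time recognition}
\label{alg}
\begin{algorithmic}[1]
\REQUIRE A graph $G$.
\ENSURE A representation of $G$, or the answer that $G$ is not a \fcig.
\IF{$G$ is cobipartite}
\STATE Map its two cliques to the ends of one interval, and \textbf{stop}.
\ENDIF
\STATE Compute a complete system of PH pairs (Theorem \ref{thm:pairs}).
\STATE Form the reduced graph $H$ (Definition \ref{def:red}).
\IF{$H$ is a \cig{} (Theorem \ref{thm:dhh})}
\STATE Build a representation of $G$ from the circular order of $H$ (Theorem \ref{thm:char}).
\ELSE
\STATE Report that $G$ is not a \fcig.
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Given any graph $G$, Algorithm \ref{alg} decides in deterministic $O(n+m)$ time whether $G$ is a fuzzy circular interval graph. If it is, the algorithm returns a representation with at most $n$ intervals.
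\end{theorem}

\begin{proof}
Correctness follows from Theorem \ref{thm:char}. The test in line 1 takes linear time, as explained in Section \ref{sec:fcig}, and line 4 takes linear time by Theorem \ref{thm:pairs}. The supports are disjoint, so the vertices $a_i,b_i,b_i'$ and the graph $H$ are found in linear time. Since $H$ is an induced subgraph of $G$, Theorems \ref{thm:dhh} and \ref{thm:char} bound the remaining lines by $O(n+m)$.
\end{proof}

Finally, the same algorithm handles representations on a line.

\begin{corollary}
In $O(n+m)$ time one can decide whether $G$ is a fuzzy linear interval graph and, if so, construct a representation on a line.
\end{corollary}

\begin{proof}
The statement is trivial if $G$ is a clique. Otherwise, add an isolated vertex $z$. The resulting graph $G'$ is not cobipartite. If $G$ is a fuzzy linear interval graph, then $G'$ is a \fcig: close up the line into a circle and put $z$ at a new point outside all intervals.

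Conversely, suppose that Algorithm \ref{alg} returns a representation of $G'$. The vertex $z$ lies in no PH pair and has no other twin, and $\{z\}$ is the only run containing it. So $\Phi(z)$ lies in just one interval, and this interval contains the image of no other vertex. Delete $z$ and that interval, and cut the circle at $\Phi(z)$. The result is a representation of $G$ on a line.
\end{proof}

\end{document}
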